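\documentclass[12pt, oneside]{article}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmm}{Theorem}

\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\bS{\mathbb S}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of global rigidity for\\ $\Z\ltimes_\lambda\R$-actions on $\T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Shi proved that a locally free $C^r$ action of $\Z\ltimes_\lambda\R$ on $\T^2$, with $\lambda>1$ and $r\geq2$, is $C^{r-\epsilon}$-conjugate to an affine action. We give a short proof which needs neither the theory of Anosov diffeomorphisms nor a smooth linearization theorem for circle diffeomorphisms. The conjugacy is an explicit limit, and it is of class $C^r$.
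\end{abstract}

\section{Introduction}

A global rigidity theorem says that the only smooth actions of a given group on a given manifold are the algebraic ones, up to a change of coordinates. This note concerns such a theorem for a solvable group acting on the $2$-torus.

For $\lambda>1$, let $\Z\ltimes_\lambda\R$ be the set $\Z\times\R$ with the product $(n,t)(n',t')=(n+n',t+\lambda^nt')$. An action $\rho$ of this group consists of a diffeomorphism $f=\rho(1,0)$ and a flow $\phi_t=\rho(0,t)$ such that
\begin{equation}\label{eq:rel}
f\circ\phi_t=\phi_{\lambda t}\circ f.
\end{equation}
It is locally free when the flow has no stationary point. It is $C^r$ when $f$ and $(t,x)\mapsto\phi_t(x)$ are $C^r$; for non-integer $r$ this refers to the usual H\"older class.\footnote{Nothing is gained by asking only that $t\mapsto\phi_t$ be continuous into $\operatorname{Diff}^r(\T^2)$. Lift the flow to $\tilde\phi_t$ on $\R^2$ and average, as in \cite{Ha}. For small $\delta$, the map $\Theta=\delta^{-1}\int_0^\delta\tilde\phi_t\,dt$ induces a $C^r$ diffeomorphism of $\T^2$, which conjugates $\phi_t$ to the flow of the $C^r$ vector field $\delta^{-1}(\tilde\phi_\delta-{\rm Id})\circ\Theta^{-1}$.}
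The affine examples are formed by a matrix $A\in{\rm GL}(2,\Z)$ having $\lambda$ as an eigenvalue, together with a translation flow in the corresponding eigendirection.

Dong and Shi \cite[Theorem 1]{DS} showed that for $r\geq 2$ there are no other locally free examples, up to $C^{r-\epsilon}$ conjugacy for every $\epsilon>0$. We reprove their theorem, without the loss of $\epsilon$.

\begin{thmm}\label{th:main}
Let $\lambda>1$ and $2\leq r\leq\infty$, and let $\rho$ be a locally free $C^r$ action of $\Z\ltimes_\lambda\R$ on $\T^2$. Then there are
\begin{itemize}
\item a hyperbolic matrix $A\in{\rm GL}(2,\Z)$ and a unit vector $v$ with $Av=\lambda v$;
\item a number $a\neq0$ and a $C^r$ diffeomorphism $\Phi$ of $\T^2$;
\end{itemize}
such that $\Phi\circ f\circ\Phi^{-1}(x)=Ax$ and $\Phi\circ\phi_t\circ\Phi^{-1}(x)=x+atv$ for all $x\in\T^2$ and $t\in\R$.
\end{thmm}

The only earlier proof we know is that of \cite{DS}. It upgrades the semi-conjugacy of Franks \cite{Fr} to a conjugacy, and then constructs a dominated splitting and a center-stable foliation. The periodic data are determined using the linearization theory of circle diffeomorphisms \cite{He,KO,KT}, specification, Ruelle's inequality and SRB measures. Finally, de la Llave's theorem \cite{dlL} gives smoothness. When $f$ is assumed to be Anosov, closely related rigidity results for smooth invariant foliations are due to Flaminio and Katok \cite{FK}, Ghys \cite{Gh} and Gu \cite{Gu}. For actions of discrete abelian-by-cyclic groups, see \cite{BMNR,HX,WX}.

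Here is the plan of our proof. We begin as in \cite{DS}: the flow has no closed orbit, so it has a global cross section, and Denjoy's theorem applies to the return map. These two textbook facts are the only results from dynamics that we quote without proof. In flow coordinates on the universal cover, a lift $F$ of $f$ is a skew product over a topological contraction of the line. The conjugacy is then the limit
$$
H=\lim_{n\to\infty}\begin{pmatrix}\lambda&0\\0&\sigma\end{pmatrix}^{-n}F^n,
$$
where $\sigma$ is the derivative of the contraction at its fixed point. We have to check that $|\sigma|<1$ and that $H$ turns the deck transformations into translations. Both facts follow from one statement about cocycles over the return map, Proposition \ref{pr:flat}.

Several ingredients come from earlier work. The $\Z^2$-action on a transversal line is also used in \cite{Gu}. Lemma \ref{le:erg} is the ergodicity theorem of Katok and Herman (see \cite{He,KH}), and Lemma \ref{le:lin} is Sternberg's theorem \cite{St}; we include their short standard proofs. Proposition \ref{pr:flat} is a variant of Herman's theorem that $(g^{q_n})'\to1$ along the denominators of the rotation number \cite{He}, and of the improved Denjoy--Koksma inequality of Avila--Kocsard \cite{AK} and Navas--Triestino \cite{NT}. The idea of deducing such distortion estimates from ergodicity by duality appears in Navas \cite{Na}. Lemma \ref{le:hyp} has an analogue for actions on the interval in \cite{BMNR}. The contribution of this note is the reduction of the whole theorem to Proposition \ref{pr:flat}, together with a direct proof of that proposition.

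Finally, \cite[Example 1.1]{DS} gives a counterexample of class $C^{1+\alpha}$. In our argument the second derivative is needed for Denjoy's theorem, for Lemma \ref{le:erg}, and to differentiate the logarithm of the derivative of the return map.

\section{Flow coordinates and linear action}

We write $\bS^1=\R/\Z$, and $|I|$ for the length of an interval or arc $I$. Functions on $\bS^1$ are identified with $1$-periodic functions on $\R$. We use the following classical results; see \cite[Sections 14.2 and 12.1]{KH}.

\begin{theorem}\label{th:classical}
\begin{enumerate}
\item[\rm(i)] {\rm(Poincar\'e, Siegel)} A $C^2$ flow on $\T^2$ with no stationary point and no closed orbit has a smooth simple closed transversal which every orbit meets in both positive and negative time.
\item[\rm(ii)] {\rm(Denjoy)} A $C^2$ diffeomorphism of $\bS^1$ with no periodic point is topologically conjugate to an irrational rotation.
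\end{enumerate}
\end{theorem}

If $x$ had period $T>0$ under $\phi_t$, then by \eqref{eq:rel} the point $f^{-n}(x)$ would have period $\lambda^{-n}T$. But a flow without stationary points on a compact manifold cannot have arbitrarily small periods, as a finite cover by flow boxes shows. So $\phi_t$ has no closed orbit.

Let $\gamma:\bS^1\to\T^2$ be a transversal given by (i), let $R>0$ be the first return time, and let $g:\R\to\R$ be a lift of the first return map. Both $R$ and $g$ are $C^r$ by the implicit function theorem. The return map has no periodic point, so it preserves orientation. By (ii) there are an irrational $\alpha$ and an increasing homeomorphism $h$ of $\R$ with
$$
h(s+1)=h(s)+1,\qquad h(g(s))=h(s)+\alpha.
$$

Since $\phi_t$ is the special flow over the return map with roof $R$, the $C^r$ local diffeomorphism
$$
\pi:\R^2\to\T^2,\qquad \pi(t,s)=\phi_t(\gamma(s)),
$$
is a universal covering. The flow lifts to translation in the variable $t$. The deck group is generated by $T_{(1,0)}(t,s)=(t,s+1)$ and $T_{(0,1)}(t,s)=(t-R(s),g(s))$. Its elements have the form
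$$
T_m(t,s)=\big(t+\tau_m(s),\,g_m(s)\big),\qquad m=(p,q)\in\Z^2,
$$
where $\tau_m$ is $C^r$ and $g_m(s)=g^q(s)+p$. Setting $\ell(m)=p+q\alpha$, we have $h\circ g_m=h+\ell(m)$. In particular, $g_m$ has no fixed point for $m\neq0$.

Let $F$ be a lift of $f$ through $\pi$. By \eqref{eq:rel} and uniqueness of path lifting, $F(t,s)=F(0,s)+(\lambda t,0)$. Hence
$$
F(t,s)=\big(\lambda t+b(s),\,\psi(s)\big),
$$
where $b$ is a $C^r$ function and $\psi$ is a $C^r$ diffeomorphism of $\R$. As $F$ normalizes the deck group, there is $A\in{\rm GL}(2,\Z)$ such that, for all $n\geq0$ and $m\in\Z^2$,
\begin{equation}\label{eq:ren}
F^n\circ T_m=T_{A^nm}\circ F^n,\qquad\text{and so}\qquad \psi^n\circ g_m=g_{A^nm}\circ\psi^n .
\end{equation}

\begin{lemma}\label{le:aff}
The map $h\circ\psi\circ h^{-1}$ is affine, and its slope $\mu$ satisfies $|\mu|=\lambda^{-1}$. Moreover, there are $C,\kappa>0$ such that
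\begin{equation}\label{eq:arith}
\|A^n\|\leq C\lambda^n\quad(n\geq0),\qquad \operatorname{dist}(j\alpha,\Z)\geq\kappa/|j|\quad(j\in\Z\setminus\{0\}).
\end{equation}
\end{lemma}

\begin{proof}
Put $P=h\circ\psi\circ h^{-1}$. By \eqref{eq:ren}, $P(y+\ell(m))=P(y)+\ell(Am)$. Thus $P(y+z)-P(y)=P(z)-P(0)$ for all $z$ in the dense set $\Z+\alpha\Z$, and by continuity for all $z$. So $P$ is affine, and its slope satisfies $\ell\circ A=\mu\ell$.

In the coordinates $(t,y)=(t,h(s))$, Fubini's theorem shows that each $T_m$ preserves area and that $F$ multiplies area by $\lambda|\mu|$. All measurable fundamental domains of the deck group therefore have the same area, which is finite and positive. Since $F$ takes one such domain to another, $\lambda|\mu|=1$.

The identity $\ell\circ A=\mu\ell$ reads $(1,\alpha)A=\mu(1,\alpha)$. So the eigenvalues of $A=(A_{ij})$ have moduli $\lambda^{-1}$ and $\lambda$, which gives the first estimate. Also $A_{21}\alpha^2+(A_{11}-A_{22})\alpha-A_{12}=0$, and $A_{21}\neq0$ because $\mu=A_{11}+\alpha A_{21}$ is not an integer. Hence $\alpha$ is a quadratic irrational, and the second estimate is Liouville's inequality.
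\end{proof}

In particular, $\psi$ has a unique fixed point. After shifting the parameter of $\gamma$ and adding a constant to $h$, we may assume that this point is $0$ and that $h(0)=0$. Then
\begin{equation}\label{eq:contr}
h\circ\psi=\mu h,\qquad\text{and }\psi^n\to0\text{ uniformly on compact sets.}
\end{equation}

\section{Cocycles over the return map}

In this section $g$ also denotes the induced diffeomorphism of $\bS^1$, and integrals are taken with respect to Lebesgue measure.

\begin{lemma}[Katok, Herman]\label{le:erg}
If $u\in L^1(\bS^1)$ and $u\circ g=u$ almost everywhere, then $u$ is almost everywhere constant.
\end{lemma}

\begin{proof}
Let $x$ be a Lebesgue point of $u$. By Dirichlet's theorem there are reduced fractions $p/q$ with $q>6$ arbitrarily large and $|\alpha-p/q|<q^{-2}$. Let $I=h^{-1}[h(x)-2/q,\,h(x)+2/q]$. For $0\leq i<q$, the point $i\alpha$ is at distance less than $1/q$ from $ip/q$, and the points $ip/q$ are equally spaced on $\bS^1$. So the arcs $g^iI$, $0\leq i<q$, cover $\bS^1$, with multiplicity at most $6$.

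Put $V=\int_{\bS^1}|g''/g'|$. By the chain rule, $\log(g^i)'$ varies on $I$ by at most $\sum_{j=0}^{q-1}\int_{g^jI}|g''/g'|\leq 6V$. Hence $(g^i)'\leq e^{6V}|g^iI|/|I|$ on $I$ for $0\leq i<q$. By invariance of $u$,
$$
\int_{\bS^1}|u-u(x)|\leq\sum_{i=0}^{q-1}\int_I|u-u(x)|\,(g^i)'\leq\frac{6e^{6V}}{|I|}\int_I|u-u(x)|.
$$
As $q\to\infty$, the interval $I$ shrinks to $x$ and the right side tends to $0$.
\end{proof}

By a \emph{cocycle} we mean a family $(c_m)_{m\in\Z^2}$ of $C^1$ functions on $\R$ such that
$$
c_{m+m'}=c_m\circ g_{m'}+c_{m'}\qquad\text{and}\qquad c_{(1,0)}=0 .
$$
The two examples we need are $\tau_m$ and $\log g_m'$. For any cocycle, the function $c=c_{(0,1)}$ is $1$-periodic and
$$
c_{(p,q)}=\sum_{i=0}^{q-1}c\circ g^i .
$$
Here and below, $\sum_{i=0}^{q-1}$ means $-\sum_{i=q}^{-1}$ when $q<0$. We write $\osc(c;I)=\max_Ic-\min_Ic$.

\begin{proposition}\label{pr:flat}
For every cocycle, every $m\in\Z^2$ and every compact interval $J\subset\R$,
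$$
\osc\big(c_{A^nm};\,\psi^nJ\big)\to0\qquad\text{as }n\to\infty.
$$
\end{proposition}

\begin{proof}
Write $A^nm=(p_n,q_n)$. Let $I_n\subset\psi^nJ$ be the interval between a minimum point and a maximum point of $c_{A^nm}$ on $\psi^nJ$. By \eqref{eq:contr}, $|h(I_n)|\leq\lambda^{-n}|h(J)|$, so for large $n$ we can regard every $g^iI_n$ as an arc of $\bS^1$. Define $u_n=\sum_{i=0}^{q_n-1}\mathbf 1_{g^iI_n}$ on $\bS^1$. A change of variables in each term gives
\begin{equation}\label{eq:osc}
\osc\big(c_{A^nm};\psi^nJ\big)=\Big|\int_{I_n}c_{A^nm}'\Big|=\Big|\int_{\bS^1}u_n\,c'\Big| .
\end{equation}

The functions $u_n$ are uniformly bounded. Indeed, by \eqref{eq:arith} we have $|q_n|\leq C\|m\|\lambda^n$, and so the points $i\alpha\in\bS^1$, for $i$ in the range of summation, are separated by a fixed positive multiple of $\lambda^{-n}$. The arcs $h(g^iI_n)=h(I_n)+i\alpha$ have length at most $\lambda^{-n}|h(J)|$. Hence they overlap with multiplicity bounded independently of $n$.

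The functions $u_n$ are also almost invariant. The sum telescopes to give
$$
u_n\circ g^{-1}-u_n=\mathbf 1_{g^{q_n}I_n}-\mathbf 1_{I_n}.
$$
This tends to $0$ in $L^2(\bS^1)$, because $I_n\subset\psi^nJ$ and, by \eqref{eq:ren}, $g^{q_n}I_n+p_n\subset\psi^n(g_mJ)$.

Every subsequence of $(u_n)$ thus has a further subsequence converging weakly in $L^2(\bS^1)$ to some $u$. Composition with $g^{-1}$ is a bounded operator on $L^2(\bS^1)$, so $u\circ g^{-1}=u$. By Lemma \ref{le:erg}, $u$ is constant. Along this subsequence, \eqref{eq:osc} tends to $|u\int_{\bS^1}c'|$, which is $0$ since $c$ is periodic.
\end{proof}

\section{Smooth conjugacy}

Let $\sigma=\psi'(0)\neq0$. We first show that the fixed point of $\psi$ is hyperbolic.

\begin{lemma}\label{le:hyp}
We have $|\sigma|<1$.
\end{lemma}

\begin{proof}
Suppose that $|\sigma|\geq1$. Let $K=[-\frac12,\frac12]$ and $K_\pm=K\pm1$. By \eqref{eq:contr} there is $N$ with $\psi^N(K_-\cup K\cup K_+)\subset K$. Since $\psi^{n-N}K$ shrinks to $0$ as $n\to\infty$,
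$$
|\psi^nK_-|+|\psi^nK|+|\psi^nK_+|\leq|\psi^{n-N}K|=\big(|\sigma|^{-N}+o(1)\big)|\psi^nK| .
$$
Therefore $|\psi^nK_\pm|/|\psi^nK|\to0$.

Take $m=(1,0)$. By \eqref{eq:ren}, $g_{A^nm}$ maps $\psi^nK_-$ onto $\psi^nK$, and $\psi^nK$ onto $\psi^nK_+$. So on $\psi^n(K_-\cup K)$ the maximum of $g_{A^nm}'$ tends to $\infty$ and its minimum tends to $0$. This contradicts Proposition \ref{pr:flat} for the cocycle $\log g_m'$.
\end{proof}

\begin{lemma}[Sternberg]\label{le:lin}
The maps $\sigma^{-n}\psi^n$ converge, in the $C^1$ topology on compact sets, to a $C^r$ diffeomorphism $\Psi$ of $\R$ satisfying $\Psi\circ\psi=\sigma\Psi$.
\end{lemma}

\begin{proof}
The function $\xi=\log(\psi'/\sigma)$ is $C^{r-1}$ and vanishes at $0$. By \eqref{eq:contr} and Lemma \ref{le:hyp}, $\psi^j$ and $(\psi^j)'$ tend to $0$ exponentially fast on compact sets. Hence the series $\eta=\sum_{j\geq0}\xi\circ\psi^j$ converges in $C^1$ on compact sets. Its partial sums are $\log(\sigma^{-n}\psi^n)'$. So $\sigma^{-n}\psi^n$ converges to the $C^2$ map $\Psi(s)=\int_0^se^{\eta}$, and $\Psi\circ\psi=\sigma\Psi$. The image of $\Psi$ is an open interval containing $0$ and invariant under division by $\sigma$. It is therefore all of $\R$.

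Suppose that $\Psi$ is $C^k$ with $2\leq k<r$. Then
$$
\eta\circ\Psi^{-1}(y)=\sum_{j\geq0}(\xi\circ\Psi^{-1})(\sigma^jy)
$$
converges in $C^{\min(k,r-1)}$ on compact sets, since $|\sigma|<1$ and $\xi\circ\Psi^{-1}(0)=0$. Thus $\Psi$ is $C^{\min(k+1,r)}$. By induction, $\Psi$ is $C^r$.
\end{proof}

Next, iterating $F$ gives
\begin{equation}\label{eq:Fn}
F^n(t,s)=\big(\lambda^n(t+w_n(s)),\,\psi^n(s)\big),\qquad w_n=\sum_{j=0}^{n-1}\lambda^{-j-1}\,b\circ\psi^j .
\end{equation}
The functions $w_n\circ\Psi^{-1}(y)=\sum_{j=0}^{n-1}\lambda^{-j-1}(b\circ\Psi^{-1})(\sigma^jy)$ converge in $C^r$ on compact sets. So $w=\lim w_n$ is $C^r$, and it satisfies $\lambda w=b+w\circ\psi$. It follows that
$$
H(t,s)=\big(t+w(s),\,\Psi(s)\big)
$$
is a $C^r$ diffeomorphism of $\R^2$ which commutes with translation in $t$, and that
$$
H\circ F=D\circ H,\qquad\text{where }D=\operatorname{diag}(\lambda,\sigma).
$$

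\begin{proposition}\label{pr:deck}
For every $m\in\Z^2$ there is $\omega_m\in\R^2$ such that $H\circ T_m=H+\omega_m$.
\end{proposition}

\begin{proof}
The two coordinates of $H\circ T_m-H$ are $\tau_m+w\circ g_m-w$ and $\Psi\circ g_m-\Psi$. We may assume $m\neq0$.

Compare the first coordinates in $F^n\circ T_m=T_{A^nm}\circ F^n$, using \eqref{eq:Fn}. This gives
$$
\lambda^{-n}\,\tau_{A^nm}\circ\psi^n=\tau_m+w_n\circ g_m-w_n\ \longrightarrow\ \tau_m+w\circ g_m-w .
$$
By Proposition \ref{pr:flat}, the oscillation of the left side on any compact interval tends to $0$. So the limit is constant.

Now differentiate $\psi^n\circ g_m=g_{A^nm}\circ\psi^n$ and use Lemma \ref{le:lin}:
$$
g_{A^nm}'\circ\psi^n=\frac{(\psi^n)'\circ g_m}{(\psi^n)'}\,g_m'\ \longrightarrow\ \frac{\Psi'\circ g_m}{\Psi'}\,g_m'=(\Psi\circ g_m\circ\Psi^{-1})'\circ\Psi .
$$
Taking logarithms and applying Proposition \ref{pr:flat} to the cocycle $\log g'_m$, we see that this limit is constant too. So $\Psi\circ g_m\circ\Psi^{-1}$ is affine. It has no fixed point, hence it is a translation, which means that $\Psi\circ g_m-\Psi$ is constant.
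\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{pr:deck}, $H$ conjugates the deck group to the group of translations by the vectors $\omega_m$. This action of $\Z^2$ is free and properly discontinuous, so $m\mapsto\omega_m$ is an isomorphism onto a lattice. Let $L\in{\rm GL}(2,\R)$ satisfy $L\omega_m=m$ for all $m$. Then $L\circ H\circ T_m=L\circ H+m$, so $L\circ H$ descends to a $C^r$ diffeomorphism $\Phi:\T^2\to\R^2/\Z^2$.

By \eqref{eq:ren} we have $D\omega_m=\omega_{Am}$, that is, $LDL^{-1}=A$. Thus $A$ is hyperbolic, with eigenvalues $\lambda$ and $\sigma$, and $\Phi\circ f\circ\Phi^{-1}=A$. Write $L(1,0)=av$ with $\|v\|=1$ and $a>0$. Then $Av=\lambda v$. Since $H$ commutes with translation in $t$, the map $\Phi\circ\phi_t\circ\Phi^{-1}$ is the translation by $atv$.
\end{proof}

\begin{thebibliography}{BMNR}

\bibitem[AK]{AK} A. Avila and A. Kocsard, Cohomological equations and invariant distributions for minimal circle diffeomorphisms, \emph{Duke Math. J.} 158 (2011), 501--536.

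\bibitem[BMNR]{BMNR} C. Bonatti, I. Monteverde, A. Navas and C. Rivas, Rigidity for $C^1$ actions on the interval arising from hyperbolicity I: solvable groups, \emph{Math. Z.} 286 (2017), 919--949.

\bibitem[dlL]{dlL} R. de la Llave, Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems, \emph{Comm. Math. Phys.} 150 (1992), 289--320.

\bibitem[DS]{DS} C. Dong and Y. Shi, Global rigidity of smooth $\Z\ltimes_\lambda\R$-actions on $\T^2$, arXiv:2403.10060.

\bibitem[FK]{FK} L. Flaminio and A. Katok, Rigidity of symplectic Anosov diffeomorphisms on low dimensional tori, \emph{Ergodic Theory Dynam. Systems} 11 (1991), 427--441.

\bibitem[Fr]{Fr} J. Franks, Anosov diffeomorphisms, in \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem[Gh]{Gh} \'E. Ghys, Rigidit\'e diff\'erentiable des groupes fuchsiens, \emph{Publ. Math. IH\'ES} 78 (1993), 163--185.

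\bibitem[Gu]{Gu} R. Gu, Smooth stable foliations of Anosov diffeomorphisms, arXiv:2310.19088.

\bibitem[Ha]{Ha} D. Hart, On the smoothness of generators, \emph{Topology} 22 (1983), 357--363.

\bibitem[He]{He} M. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, \emph{Publ. Math. IH\'ES} 49 (1979), 5--233.

\bibitem[HX]{HX} S. Hurtado and J. Xue, Global rigidity of some abelian-by-cyclic group actions on $\T^2$, arXiv:1909.10112.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[KO]{KO} Y. Katznelson and D. Ornstein, The absolute continuity of the conjugation of certain diffeomorphisms of the circle, \emph{Ergodic Theory Dynam. Systems} 9 (1989), 681--690.

\bibitem[KT]{KT} K. Khanin and A. Teplinsky, Herman's theory revisited, \emph{Invent. Math.} 178 (2009), 333--344.

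\bibitem[Na]{Na} A. Navas, On conjugates and the asymptotic distortion of one-dimensional diffeomorphisms, \emph{Int. Math. Res. Not.} (2023).

\bibitem[NT]{NT} A. Navas and M. Triestino, On the invariant distributions of $C^2$ circle diffeomorphisms of irrational rotation number, arXiv:1207.1481.

\bibitem[St]{St} S. Sternberg, Local $C^n$ transformations of the real line, \emph{Duke Math. J.} 24 (1957), 97--102.

\bibitem[WX]{WX} A. Wilkinson and J. Xue, Rigidity of some abelian-by-cyclic solvable group actions on $\T^N$, arXiv:1902.01003.

\end{thebibliography}

\end{document}
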